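\documentclass[draftcls, onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Atypical Subsequences of Random Data:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A method for finding unusual parts of data should leave most of a
purely random sequence alone. H{\o}st-Madsen, Sabeti and Walton showed
that their atypicality criterion does so: with a header of $\tau$
bits, a given fair coin toss lies in an atypical subsequence with
probability at most $(K_{1}\sqrt{\tau}+K_{2})2^{-\tau}$. We give
a short proof of this theorem. We cut the subsequence at the given
sample and bound a likelihood ratio on each of the two independent
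sides. The proof gives explicit constants, works for the exact
codelength criterion, and allows a coin of any bias.
\end{abstract}

\section{Introduction}

Anyone who searches a long record for unusual passages meets the same
difficulty: noise has unusual passages too. A single sample belongs
to infinitely many subsequences, and each of them has some chance of
looking special. If these chances add up to certainty, the search
flags everything and tells us nothing.

H{\o}st-Madsen, Sabeti and Walton \cite{HSW} proposed to flag a
subsequence when a universal coder describes it more briefly than the
coder for ordinary data, even after paying for its length and for a
header of $\tau$ bits. Their main theoretical result
\cite[Theorem 5]{HSW} is that this search is meaningful. For fair coin
tosses, the probability $P_{A}(X_{n})$ that the sample $X_{n}$ lies
in a flagged subsequence satisfies
\begin{equation}
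P_{A}(X_{n})\leq(K_{1}\sqrt{\tau}+K_{2})2^{-\tau}\label{goal.eq}
\end{equation}
for some constants $K_{1},K_{2}$.

Why does this need an argument? The Chernoff bound shows that a
subsequence of length $l$ is flagged with probability at most $2/t$,
where $t=2^{\tau}l^{3/2}$. But $l$ subsequences of that length
contain $X_{n}$, so the union bound leads to the divergent series
$\sum l^{-1/2}$. We will show that the factor $l$ can be replaced
by $1+\ln t$. The series then converges, and summing it gives
(\ref{goal.eq}).

\subsection{Notation}

The samples $X_{i}$, $i\in\mathbb{Z}$, are iid bits with
$P(X_{i}=1)=p\in(0,1)$, and $q=1-p$. A \emph{window} $I$ is a finite
nonempty set of consecutive integers; $|I|$ is its length and
$\hat{p}_{I}$ is the fraction of ones among $X_{i}$, $i\in I$. We
write $\log$ for the binary and $\ln$ for the natural logarithm, and
\[
D(x\|p)=x\log\frac{x}{p}+(1-x)\log\frac{1-x}{q},\qquad
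\beta=\log\frac{1}{\min\{p,q\}}.
\]
Notice that $D(x\|p)\leq\beta$ for all $x\in[0,1]$, and that $\beta=1$
for a fair coin. All references to \cite{HSW} are to the arXiv version
of September 2017.

\section{Atypicality}

Coding a window with its own frequency $\hat{p}_{I}$ instead of $p$
saves $|I|D(\hat{p}_{I}\|p)$ bits. Against this, \cite{HSW} charges
$\frac{1}{2}\log|I|$ bits for the frequency, $\log|I|$ bits for the
length, and $\tau>0$ bits for the header.

\begin{defn}
A window $I$ is \emph{atypical} if
\begin{equation}
|I|\,D(\hat{p}_{I}\|p)>\tau+\tfrac{3}{2}\log|I|.\label{crit.eq}
\end{equation}
We let $P_{A}(X_{n})$ be the probability that at least one window
containing $n$ is atypical.
\end{defn}

The analysis in \cite{HSW} takes $p=\frac{1}{2}$ and replaces
$D(\hat{p}_{I}\|\frac{1}{2})$ in (\ref{crit.eq}) by the quadratic
approximation $\frac{2}{\ln2}(\hat{p}_{I}-\frac{1}{2})^{2}$. We have
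Pinsker's inequality
\begin{equation}
D(x\|\tfrac{1}{2})\geq\tfrac{2}{\ln2}(x-\tfrac{1}{2})^{2},\label{Pinsker.eq}
\end{equation}
since the two sides agree to first order at $x=\frac{1}{2}$ and their
second derivatives satisfy $\frac{1}{x(1-x)\ln2}\geq\frac{4}{\ln2}$.
Every window flagged by the approximate criterion therefore satisfies
(\ref{crit.eq}), and a bound for (\ref{crit.eq}) covers both criteria.

\subsection{Alternative approaches}

The only earlier proof of (\ref{goal.eq}) that we know is the one in
\cite{HSW}. It sums over both the left endpoint and the length of the
window. For each pair it estimates a conditional crossing probability
of a random walk by counting two families of lattice paths, and it
then bounds the resulting double sums by integrals. We use none of
these estimates.

Our tools are classical. The maximal inequality (\ref{Ville.eq}) below
is due to Ville \cite{Ville}; we include its short proof. Applying it
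to a likelihood ratio tuned to the threshold is the standard way to
control windows with a \emph{fixed} left endpoint
\cite{HowardAl20}. The closest arguments are those of Garivier and
Leonardi \cite{GarivierLeonardi11} and Garivier \cite{Garivier13},
who do this for relative entropy and combine it with geometric blocks
of lengths (``peeling''). A recent statement of the bound for a fixed
endpoint is \cite[Lemma 20]{Skorski26}. Splitting overlapping windows
into left and right parts is familiar from scan statistics, e.g.,
\cite{WaltherPerry}. The expression $(1+\ln t)/t$ is Fisher's
\cite{Fisher} for the combination of two independent tests, and a
similar logarithm appears in Cairoli's maximal inequality for
two-parameter martingales \cite{Cairoli70}. What we add is the
observation that these ideas handle both endpoints at once, so that
(\ref{goal.eq}) becomes a single sum over lengths.

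\section{Binary IID Case}

We first fix a length $l$. The point is that one alternative coin,
with bias $\theta$, explains all windows of that length that have too
many ones. For a fixed coin the likelihood ratio is a product over the
samples, so it can be cut at $n$.

\begin{thm}
\label{window.thm}Let $l\geq1$ and $t>1$. The probability that some
window $I\ni n$ with $|I|\geq l$ satisfies $l\,D(\hat{p}_{I}\|p)>\log t$
is at most $2(1+\ln t)/t$.
\end{thm}

\begin{IEEEproof}
Take $n=0$. We show that windows with $\hat{p}_{I}>p$ contribute at
most $(1+\ln t)/t$; exchanging zeros and ones gives the same for
$\hat{p}_{I}<p$.

The function $D(\cdot\|p)$ increases continuously from $0$ on $[p,1]$.
So either no such window is possible, or there is a $\theta\in(p,1)$
with $l\,D(\theta\|p)=\log t$, and every such window has
$\hat{p}_{I}>\theta$. Let $P_{\theta}$ and $P_{p}$ be the iid laws
with biases $\theta$ and $p$, and put $Z_{i}=P_{\theta}(X_{i})/P_{p}(X_{i})$.
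For such a window,
\[
\log\prod_{i\in I}Z_{i}
=|I|\left(\hat{p}_{I}\log\frac{\theta}{p}+(1-\hat{p}_{I})\log\frac{1-\theta}{q}\right)
>|I|\,D(\theta\|p)\geq\log t,
\]
because the bracket is strictly increasing in $\hat{p}_{I}$. Cutting
the product at $0$, we get $UV>t$, where
\[
U=\sup_{a\geq0}\prod_{i=-a}^{-1}Z_{i},\qquad
V=\sup_{b\geq0}\prod_{i=0}^{b}Z_{i},
\]
and the empty product is $1$. For every $u>0$,
\begin{equation}
P(U>u)\leq\frac{1}{u},\qquad P(V>u)\leq\frac{1}{u}.\label{Ville.eq}
\end{equation}
This is trivial for $u<1$. For $u\geq1$, read the bits outward from
the cut, and consider the words $w$ at which the product exceeds $u$
for the first time. They form a prefix free set and satisfy
$P_{p}(w)<P_{\theta}(w)/u$, so
$\sum_{w}P_{p}(w)\leq\sum_{w}P_{\theta}(w)/u\leq1/u$.

Finally, $U$ and $V$ are independent. Conditioning on $V$ and using
(\ref{Ville.eq}) twice,
\[
P(UV>t)\leq E\left[\min\left\{1,\frac{V}{t}\right\}\right]
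=\frac{1}{t}\int_{0}^{t}P(V>v)\,dv
\leq\frac{1}{t}\left(1+\int_{1}^{t}\frac{dv}{v}\right)=\frac{1+\ln t}{t}.
\]
\end{IEEEproof}

\subsection{Atypical subsequences}

It remains to add over the lengths. Very short windows can be left
out, as they cannot save enough bits to pay for the header.

\begin{thm}
\label{main.thm}For every $p\in(0,1)$ and $\tau>0$,
\[
P_{A}(X_{n})\leq\left(5\sqrt{\beta\tau}+18\right)2^{-\tau}.
\]
In particular, for $p=\frac{1}{2}$ the bound (\ref{goal.eq}) holds
with $K_{1}=5$ and $K_{2}=18$, for both the exact and the approximate
criterion.
\end{thm}

\begin{IEEEproof}
Since $D(\hat{p}_{I}\|p)\leq\beta$, an atypical window has length
$l>\tau/\beta$. For each such $l$, apply Theorem \ref{window.thm}
with $t=2^{\tau}l^{3/2}$. This gives
\[
P_{A}(X_{n})\leq2^{1-\tau}\sum_{l>\tau/\beta}
\left(\frac{\tau\ln2}{l^{3/2}}+\frac{1+\frac{3}{2}\ln l}{l^{3/2}}\right).
\]
Both fractions decrease for $l\geq1$, so each series is at most its
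first term plus the corresponding integral. With $m$ the smallest
integer above $\tau/\beta$,
\[
\sum_{l\geq m}\frac{1}{l^{3/2}}\leq\frac{1}{m^{3/2}}+\frac{2}{\sqrt{m}}\leq3\sqrt{\frac{\beta}{\tau}},
\qquad
\sum_{l\geq1}\frac{1+\frac{3}{2}\ln l}{l^{3/2}}\leq1+2+6=9.
\]
The bound follows because $6\ln2<5$, and (\ref{Pinsker.eq}) carries
it over to the approximate criterion.
\end{IEEEproof}

This completes the proof of the theorem of \cite{HSW}. It also shows
where the square root comes from: the overlap of the windows costs a
factor of order $\tau$, and the absence of short windows returns a
factor of order $\tau^{-1/2}$. For a fair coin, a header of five bits
already gives $P_{A}(X_{n})<1$.

One may also ask how much of the penalty $\frac{3}{2}\log|I|$ is needed
to keep $P_{A}(X_{n})$ below one. Theorem \ref{window.thm} answers
this as well, if we group the lengths in blocks as in \cite{Garivier13}.

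\begin{prop}
\label{alpha.thm}Replace $\frac{3}{2}$ in (\ref{crit.eq}) by
$\frac{\alpha}{2}$, where $\alpha>0$. Then
$P_{A}(X_{n})\leq K_{\alpha}(1+\tau)2^{-\tau/2}$ for a constant
$K_{\alpha}$ depending only on $\alpha$.
\end{prop}

\begin{IEEEproof}
An atypical window with $2^{j}\leq|I|<2^{j+1}$ satisfies
$2^{j}D(\hat{p}_{I}\|p)>\frac{\tau}{2}+\frac{\alpha j}{4}$. Theorem
\ref{window.thm} with $l=2^{j}$ and $\log t=\frac{\tau}{2}+\frac{\alpha j}{4}$,
together with $\ln t\leq\log t$, gives
\[
P_{A}(X_{n})\leq2^{1-\tau/2}\sum_{j\geq0}
\left(1+\frac{\tau}{2}+\frac{\alpha j}{4}\right)2^{-\alpha j/4},
\]
and the series is at most $1+\tau$ times a constant depending on $\alpha$.
\end{IEEEproof}

By (\ref{Pinsker.eq}) the same bound holds for the approximate criterion
at $p=\frac{1}{2}$. This corrects \cite[Proposition 6]{HSW}, which
asserts that $P_{A}(X_{n})=1$ whenever $\alpha\leq1$; the assertion
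fails for $0<\alpha\leq1$ and large $\tau$. The argument there
substitutes the unconditional probability of being at the boundary for
the probability conditioned on no earlier crossing. For $\alpha=0$
the assertion is true, by the law of the iterated logarithm.

\section{Conclusion}

We have proved the bound $(K_{1}\sqrt{\tau}+K_{2})2^{-\tau}$ of
\cite{HSW} from one maximal inequality, used on each side of the given
sample, and one sum over lengths. The proof needs no path counting
and no approximation of the codelength, which is why it applies to
every binary iid source. It does rely on the likelihood ratio splitting
into two independent factors, so it does not settle the corresponding
conjecture in \cite{HSW} for finite state machines.

\end{document}
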